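\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ker}{Ker}
\numberwithin{equation}{section}

\begin{document}

\title[Homotopy groups of finite complexes as centers]{Homotopy groups of all finite complexes as centers of finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite connected complex $X$ and every $n\geq 2$, we write down a finite presentation of a group with center $\pi_n(X)$. The fundamental group is arbitrary, and the length of the presentation is polynomial in $n$ and in the number of simplices. For simply connected $X$, a second construction gives a polycyclic group. This answers a question of Mikhailov and Wu.
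\end{abstract}

\maketitle

\section{Introduction}

Wu \cite{Wu} identified the homotopy groups of $S^2$ with the centers of explicitly presented groups, and Mikhailov and Wu \cite{MW1} extended this to higher spheres and Moore spaces. These descriptions use infinitely many relations. In \cite{MW2} they asked which homotopy groups $\pi_n(X)$ admit such a description with finitely many generators and relations. We know of two earlier constructions in this direction. Li and Wu \cite{LW} found finitely presented quotients of pure braid groups with center $\pi_n(S^2)\times\Z$. The main theorem of \cite{MW2} states that, for a finite abelian group $A$, the center of a certain polycyclic group $\mathcal J_n(A)$ is $\pi_{n+1}(\Sigma K(A,1))$. In this paper we answer the question for all finite complexes and all degrees.

The problem is to exhibit the presentation. Bare existence can be extracted from the theorem of Ould Houcine \cite{OH} that every finitely generated recursively presented group embeds in a finitely presented group with the same center, but that route passes through Higman's embedding theorem. For simply connected $X$, one can also compute $\pi_n(X)$ itself \cite{Brown}. This cannot give short presentations, since the rank of $\pi_n(S^2\vee S^2)$ already grows exponentially with $n$.

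We now describe the construction.\footnote{We write $Z(H)$ for the center of $H$, $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$.} Let $G$ be a simplicial group and $n\geq1$. Let $G_n^{n+1}$ be the direct product of $n+1$ copies of $G_n$, and put
$$
W=(G_n*\la t\ra)\times(G_n*\la t\ra)\times(G_n*\la t\ra)\times(G_n^{n+1}*\la u\ra),
$$
where $t$ and $u$ generate infinite cyclic groups. For $w\in G_n*\la t\ra$ and $i=1,2,3$, let $w_i$ be the copy of $w$ in the $i$th factor. For $g\in G_n$ and $e\in G_{n+1}$, define elements of $G_n^{n+1}$ by
$$
\partial g=(s_0d_0g,\dots,s_0d_ng),\qquad \delta e=(d_1e,\dots,d_{n+1}e).
$$
The group $\Gamma_n(G)$ is obtained from $W$ by adding generators $v_1,v_2,v_3$ and the relations
\begin{align}
&[v_i,g_i]=[v_i,t_i]=1\quad(i=1,2,3),\label{r1}\\
&[v_1,\,g_2g_3\,\partial g]=[v_2,\,g_1g_3\,\partial g]=[v_3,\,(d_0e)_1\,\delta e]=1,\label{r2}\\
&[u,v_1]=t_2t_3^{-1},\quad [u,v_2]=t_1t_3^{-1},\quad [u,v_3]=t_1.\label{r3}
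\end{align}
Here $g$ and $e$ run over generating sets of $G_n$ and $G_{n+1}$. The choice of these sets does not matter, because the second entries in \eqref{r1} and \eqref{r2} depend homomorphically on $g$ and $e$. Our main result is the following.

\begin{thm}\label{main}
For every simplicial group $G$ and every $n\geq1$, there is a natural isomorphism
$$
\pi_n(G)\cong Z(\Gamma_n(G)),
$$
which sends the class of a Moore cycle $z$ to $[z_1,t_1]$. If $G_n$ is finitely presented and $G_{n+1}$ is finitely generated, then $\Gamma_n(G)$ is finitely presented.
\end{thm}

Applied to simplicial models of loop spaces, it has the following consequence.

\begin{thm}\label{spaces}
Let $n\geq1$.
\begin{enumerate}
\item[1)] Let $X$ be a reduced simplicial set with $X_{n+2}$ finite, and let $GX$ be its Kan loop group. Then $\Gamma_n(GX)$ is finitely presented and functorial in $X$, and its center is naturally isomorphic to $\pi_{n+1}(X)$.
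\item[2)] Let $X$ be a connected regular CW complex with $N$ cells, for example a simplicial complex with $N$ simplices. Then $\pi_{n+1}(X)$ is the center of a group with $O(N^2n^2)$ generators and relators of total length $O(N^5n^4)$. The presentation can be written down from the face poset in time polynomial in $N$ and $n$.
\end{enumerate}
\end{thm}

Thus the question has a positive answer for $\pi_{n+1}$ of every connected CW complex with finite $(n+2)$-skeleton, even when this homotopy group is infinitely generated. Finiteness of the $(n+1)$-skeleton is not enough (Remark \ref{sharp}). For $\pi_{n+1}(S^k)$ we display a presentation of length $O(k^2n^4)$ in Section \ref{examples}.

Subgroups of polycyclic groups are finitely generated, so $\pi_{n+1}(S^1\vee S^{n+1})$ is not the center of such a group. For simply connected spaces, polycyclic groups do suffice, at the cost of a much longer presentation.

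\begin{thm}\label{poly}
Let $n\geq1$, and let $X$ be a simply connected reduced simplicial set with $X_{n+2}$ finite. The group $\mathcal P_n(GX)$ given by the finite presentation \eqref{p1}--\eqref{p3} has center $\pi_{n+1}(X)$. It contains a nilpotent subgroup of index $2$ and class at most $2^{n-1}+1$. In particular, it is polycyclic.
\end{thm}

This includes $\Sigma K(A,1)$ for every finite group $A$. Even for abelian $A$ a new construction is needed: we show in Section \ref{examples} that the center of $\mathcal J_n(A)$ is infinite whenever $|A|^{n-1}\geq3$, so that \cite[Theorem 1.1]{MW2} does not hold as stated.\footnote{All references to \cite{MW2} are to the arXiv version.}

Several ingredients come from earlier work. The letters $v_i$ perform a variant of Higman's rope trick \cite{Higman}, which was adapted to centers in \cite{OH}; we control the center differently, by a central product of three copies of one group. The small models of Section \ref{models} imitate the cell-by-cell proofs of the Kan--Thurston theorem \cite{BDH,Maunder,Leary}. The amalgam in Lemma \ref{cone} is borrowed from that subject, with contractible simplicial groups in place of acyclic groups. Amalgams of contractible simplicial groups were used to model spheres in \cite{MW1}. The idea of combining Curtis' connectivity theorem with the centrality of Moore cycles modulo boundaries, on which Theorem \ref{poly} rests, is taken from \cite{MW2,Wu}.

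\section{Simplicial models}\label{models}

We refer to \cite{Curtis71} for simplicial groups. The Moore chains, cycles and boundaries of $G$ are
$$
\calN_n=\bigcap_{i=1}^n\Ker d_i,\qquad \calZ_n=\bigcap_{i=0}^n\Ker d_i,\qquad \calB_n=d_0\calN_{n+1}.
$$
They are normal in $G_n$, and $\pi_n(G)=\calZ_n/\calB_n$ is abelian for $n\geq1$. Let $BG$ be the realization of the simplicial space $m\mapsto BG_m$, so that $\pi_{n+1}(BG)=\pi_n(G)$. We call $G$ a \emph{model} of $X$ if $BG\simeq X$. We call $G$ \emph{free} if the groups $G_m$ have bases which are preserved by degeneracies.

For a reduced simplicial set $X$, Kan's loop group $GX$ is a free model of $X$, functorial in $X$ \cite{Kan}. The group $(GX)_m$ is generated by symbols $\bar x$ for $x\in X_{m+1}$, with $\bar x=1$ for $x\in s_0X_m$, and
$$
d_0\bar x=\overline{d_1x}\;\overline{d_0x}^{\,-1},\qquad d_i\bar x=\overline{d_{i+1}x}\ \ (i\geq1),\qquad s_i\bar x=\overline{s_{i+1}x}\ \ (i\geq0).
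$$
We need two further classical results.

\begin{thm}[Whitehead; see {\cite[Proposition 4.3]{KT}}]\label{wh}
If $U\to V$ and $U\to V'$ are monomorphisms of simplicial groups, then $B(V*_UV')$ is the homotopy pushout of $BV\leftarrow BU\to BV'$.
\end{thm}

\begin{thm}[Curtis \cite{Curtis65}]\label{curtis}
If $G$ is a connected free simplicial group, then the term $\gamma_rG$ of its lower central series satisfies $\pi_i(\gamma_rG)=0$ for $i\leq\lceil\log_2r\rceil$.
\end{thm}

The rank of $(GX)_m$ can be exponential in the dimension of $X$, so we construct smaller models. Let $E$ be Milnor's construction on the pointed simplex $\Delta[1]$. It is a contractible simplicial group. The group $E_m$ is free on $x_0,\dots,x_m$, and with the convention that $x_{m+1}=1$ in $E_m$,
\begin{equation}\label{E}
d_ix_l=x_{l-1},\ \ s_ix_l=x_{l+1}\quad(i<l),\qquad d_ix_l=x_l,\ \ s_ix_l=x_l\quad(i\geq l).
\end{equation}
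The element $h=x_0$ is nontrivial in each degree and is preserved by all faces and degeneracies.

\begin{lem}\label{cone}
Let $U$ be a simplicial subgroup of a contractible simplicial group $C$. Then $C'=C*_U(U\times E)$ is contractible. For every simplicial subgroup $V$ with $U\leq V\leq C$, the subgroup $\la V,C^h\ra$ of $C'$ is the amalgamated product $V*_UC^h$.
\end{lem}

\begin{proof}
The map $BU\to B(U\times E)$ is an equivalence, so $BC\to BC'$ is one by Theorem \ref{wh}. The element $h$ centralizes $U$, so $U\leq C^h$. Take a nonempty alternating product of elements of $V\smallsetminus U$ and $C^h\smallsetminus U$, and write each factor of the second kind as $h^{-1}ch$. Since $h\notin U$, the result is a reduced word in $C*_U(U\times E)$, and hence does not lie in $U$.
\end{proof}

\begin{prop}\label{small}
A connected regular CW complex $X$ with $N$ cells has a model $G$ with the following properties. For $m\geq1$, the group $G_m$ has a presentation with $O(N^2m)$ generators and relators of total length $O(N^5m^2)$. Faces and degeneracies send generators to generators or to $1$. These data can be computed from the face poset in time polynomial in $N$ and $m$.
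\end{prop}

\begin{proof}
\emph{Construction.} Orient the edges of $X$. Let $C^0$ be the free product of copies of $E$, one for each edge; it is contractible by Theorem \ref{wh}. An edge path $\gamma$ spells a word $[\gamma]$ in the elements $h$ of these copies. For any vertex $q$, this embeds $\pi_1(X^{(1)},q)$ in $C^0$ as a constant simplicial subgroup.

List the cells of dimension at least $2$ as $\sigma_1,\dots,\sigma_r$, in order of nondecreasing dimension. Each $\partial\sigma_j$ is a connected subcomplex; choose a vertex $q_j$ in it. We define contractible simplicial groups $C^0\leq\dots\leq C^r$ and $D^j\leq C^j$ by induction.

Let $K$ be a connected subcomplex such that $D^i$ is already defined for all $\sigma_i\subset K$, and let $q$ be a vertex of $K$. Denote by $U(K,q)$ the simplicial subgroup generated by
\begin{itemize}
\item the elements $[\gamma]$, where $\gamma$ is an edge loop in $K$ at $q$;
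\item the groups $[\gamma]D^i[\gamma]^{-1}$, where $\sigma_i\subset K$ and $\gamma$ is an edge path in $K$ from $q$ to $q_i$.
\end{itemize}
One path for each $i$ suffices. If $\gamma$ is a path in $K$ from $q$ to $q'$, then $U(K,q)=[\gamma]U(K,q')[\gamma]^{-1}$. Now put
$$
U^j=U(\partial\sigma_j,q_j),\qquad C^j=C^{j-1}*_{U^j}(U^j\times E),\qquad D^j=h_j^{-1}C^{j-1}h_j,
$$
where $h_j$ is the element $h$ of the new copy of $E$. By Lemma \ref{cone}, $C^j$ is contractible. Since $U^j\leq D^j$, we have $U(\bar\sigma_j,q_j)=D^j$. If $\sigma_j$ is the last cell of a connected subcomplex $K$ and $K'=K\smallsetminus\sigma_j$, then $K'$ is a connected subcomplex, and the same lemma gives
\begin{equation}\label{amalgam}
U(K,q_j)=U(K',q_j)*_{U^j}D^j.
\end{equation}
We fix a vertex $q$ and set $G=U(X,q)$.

\emph{Homotopy type.} For a connected subcomplex $K$, consider the simplicial groupoid whose objects are the vertices of $K$, and whose morphisms from $a$ to $b$ form the coset $U(K,a)[\gamma]$, for any path $\gamma$ in $K$ from $a$ to $b$. Composition is multiplication. Let $\mathbb B(K)$ be its classifying space. Inclusions of subcomplexes induce inclusions of these spaces, and $BU(K,a)\to\mathbb B(K)$ is an equivalence for each vertex $a$.

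If $K$ is a graph, this groupoid is its fundamental groupoid. So there is a tautological map $f\colon X^{(1)}\to\mathbb B(X^{(1)})$, restricting to an equivalence $K\to\mathbb B(K)$ on each connected subgraph. Extend $f$ over the cells $\sigma_j$ in turn, sending $\bar\sigma_j$ into the contractible space $\mathbb B(\bar\sigma_j)\simeq BD^j$. Then $f(K)\subset\mathbb B(K)$ for every connected subcomplex $K$.

We show that $f\colon K\to\mathbb B(K)$ is an equivalence, by induction on the index $j$ of the last cell of $K$. It is an equivalence on $K'$ and $\partial\sigma_j$ by induction, and on $\bar\sigma_j$ because both spaces are contractible. By \eqref{amalgam} and Theorem \ref{wh}, $\mathbb B(K)$ is the homotopy pushout of $\mathbb B(K')\leftarrow\mathbb B(\partial\sigma_j)\to\mathbb B(\bar\sigma_j)$. This completes the induction, and $BG\simeq X$.

\emph{Size.} The group $C^j_m$ has at most $N(m+1)$ generators, namely those of the copies of $E_m$. The group $U^j_m$ has a generating set $\Omega_j$ of size $O(N^2m)$. It consists of at most $N$ loops of length at most $2N$, together with the elements
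$$
[\gamma_{ji}]\,h_i^{-1}xh_i\,[\gamma_{ji}]^{-1}.
$$
Here $\sigma_i\subset\partial\sigma_j$, the letter $x$ is a generator of $C^{i-1}_m$, and $\gamma_{ji}$ is a fixed shortest path in $\partial\sigma_j$ from $q_j$ to $q_i$. All these words have length $O(N)$. The relators of $C^j_m$ are the commutators of the elements of $\Omega_i$ with the generators of the $i$th new copy of $E_m$, for $i\leq j$. Their total length is $O(N^4m^2)$.

Fix a maximal tree of $X^{(1)}$, and let $\gamma_j$ be the path in it from $q$ to $q_j$. By \eqref{amalgam}, $G_m$ is obtained from the free group $\pi_1(X^{(1)},q)$ by successively amalgamating the groups $[\gamma_j]D_m^j[\gamma_j]^{-1}\cong C_m^{j-1}$. The $j$th step adds a copy of the presentation of $C_m^{j-1}$ and one relation for each $\omega\in\Omega_j$. This relation has length $O(N)$. Indeed, $[\gamma_j]\omega[\gamma_j]^{-1}$ is either a loop of length $O(N)$, or the conjugate of an earlier generator by the loop $[\gamma_j\gamma_{ji}\gamma_i^{-1}]$. The stated bounds follow. Faces and degeneracies fix the loops and act on the other generators by \eqref{E}. The only computations required are spanning trees and shortest paths in graphs.
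\end{proof}

\section{Proof of the Main Theorem}

\begin{lem}\label{rope}
Let $P$ and $D$ be groups, let $S\leq P\times D$, and put $K=S\cap P$. Suppose that $\tau\in P$ centralizes $K$. Then, inside $P\times(D*\la u\ra)$, there is an isomorphism $\la S,u\ra\to\la S,u\tau\ra$ which is the identity on $S$ and sends $u$ to $u\tau$. Moreover, $\la S,u\ra\cap P=K$.
\end{lem}

\begin{proof}
Let $\Sigma=\la S,x\mid[x,K]=1\ra$. The subgroup $K$ is normal in $S$, hence in $\Sigma$, and $\Sigma/K=(S/K)*\la x\ra$. Since $u\tau$ centralizes $K$, there is a homomorphism $\phi\colon\Sigma\to P\times(D*\la u\ra)$ which is the identity on $S$ and sends $x$ to $u\tau$.

Compose $\phi$ with the projection to $D*\la u\ra$. The induced map on $\Sigma/K$ is the free product of the embeddings $S/K\to D$ and $x\mapsto u$, so the composite has kernel exactly $K$. As $\phi$ is the identity on $K$, it is injective and its image meets $P$ in $K$. The same argument applies with $1$ in place of $\tau$. Thus both subgroups are isomorphic to $\Sigma$ in the required way.
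\end{proof}

Fix $G$ and $n\geq1$. Put $\pi=\calZ_n/\calB_n$, and write $\bar z$ for the class of $z\in\calZ_n$. Since $\pi$ is abelian, $(z,c)\mapsto(z,\bar zc)$ is an automorphism of the subgroup $\calZ_n\times\pi$ of $G_n\times\pi$. Form the HNN extension
$$
H=\la\, G_n\times\pi,\ t\mid (z,c)^t=(z,\bar zc)\ \text{ for } z\in\calZ_n,\ c\in\pi\,\ra.
$$
The subgroup $\pi$ is central in $H$, and $[z,t]=\bar z=[z,t^{-1}]^{-1}$. In particular, $H$ is generated by $G_n$ and $t$. Let
$$
P=(H\times H\times H)/\{(c,c',c'')\in\pi^3\mid cc'c''=1\}
$$
be the central product of three copies $H_1,H_2,H_3$ of $H$. Their copies of $\pi$ are identified with a single central subgroup $\pi\leq P$, and $P/\pi=(H/\pi)^3$.

\begin{lem}\label{central}
The group $P$ is the quotient of $(G_n*\la t\ra)^3$ by the relations
\begin{equation}\label{hidden}
[z_2z_3,t_2t_3^{-1}]=[z_1z_3,t_1t_3^{-1}]=[b_1,t_1]=1\qquad(z\in\calZ_n,\ b\in\calB_n).
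\end{equation}
\end{lem}

\begin{proof}
Let $P'$ be this quotient. The relations hold in $P$, so there is an epimorphism $P'\to P$. In $P'$, the first two relations say that
$$
[z_1,t_1]=[z_2,t_2]=[z_3,t_3^{-1}]^{-1}.
$$
Denote this element by $c(z)$. It lies in the image of each of the three commuting factors, so it is central. The identity $1=[z_3,t_3][z_3,t_3^{-1}]^{t_3}$ now gives $[z_3,t_3]=c(z)$. The identity $[zz',t]=[z,t]^{z'}[z',t]$ shows that $c$ is a homomorphism, and $c$ vanishes on $\calB_n$ by the third relation.

Hence, for each $i$, the assignments $g\mapsto g_i$, $t\mapsto t_i$, $\bar z\mapsto c(z)$ define a homomorphism $H\to P'$. These three homomorphisms have commuting images and agree on $\pi$. Together they give an inverse $P\to P'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertion about finite presentation is clear from the definition. Write $\Gamma=\Gamma_n(G)$, $D=G_n^{n+1}$ and $L=D*\la u\ra$. Note that
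$$
\Ker\partial=\calZ_n,\qquad d_0(\Ker\delta)=\calB_n.
$$

\emph{Step 1. The relations \eqref{hidden} hold in $\Gamma$.} Let $z\in\calZ_n$. Since $\partial z=1$, the element $z_2z_3$ commutes with $v_1$ by \eqref{r2}. It commutes with $u$ already in $W$. Therefore it commutes with $[u,v_1]=t_2t_3^{-1}$. In the same way, $z_1z_3$ commutes with $[u,v_2]=t_1t_3^{-1}$. If $b\in\calB_n$, write $b=d_0e$ with $\delta e=1$. Then $b_1$ commutes with $v_3$ and $u$, hence with $t_1$.

By Lemma \ref{central}, we may therefore replace $W$ by $P\times L$ in the definition of $\Gamma$.

\emph{Step 2. The group $\Gamma$ is an HNN extension of $P\times L$.} Define subgroups $S_i\leq P\times D$ and elements $\tau_i\in P$ as follows. The last column records $K_i=S_i\cap P$.
$$
\begin{array}{lll}
S_1=H_1\{g_2g_3\,\partial g\mid g\in G_n\},&\tau_1=t_2t_3^{-1},&K_1=H_1\{z_2z_3\mid z\in\calZ_n\},\\[2pt]
S_2=H_2\{g_1g_3\,\partial g\mid g\in G_n\},&\tau_2=t_1t_3^{-1},&K_2=H_2\{z_1z_3\mid z\in\calZ_n\},\\[2pt]
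S_3=H_3\{(d_0e)_1\,\delta e\mid e\in G_{n+1}\},&\tau_3=t_1,&K_3=H_3\{b_1\mid b\in\calB_n\}.
\end{array}
$$
Each $S_i$ is the product of two subgroups which commute elementwise. The element $\tau_i$ centralizes $H_i$, and so by \eqref{hidden} it centralizes $K_i$. Relations \eqref{r1}--\eqref{r3} say exactly that $v_i$ centralizes $S_i$ and that $u^{v_i}=u\tau_i$. By Lemma \ref{rope}, $\Gamma$ is the HNN extension of $P\times L$ with stable letters $v_1,v_2,v_3$ along the isomorphisms $\la S_i,u\ra\to\la S_i,u\tau_i\ra$.

In particular, $\pi$ embeds in $\Gamma$. It is central in $P\times L$ and lies in every $S_i$. Hence $\pi\leq Z(\Gamma)$.

\emph{Step 3. The center is contained in $\pi$.} The group $\Gamma$ acts without inversions on its Bass--Serre tree \cite{Serre}. The action is transitive on vertices, and every vertex has valence at least $6$. Let $\zeta\in Z(\Gamma)$. If $\zeta$ were hyperbolic, its axis would be $\Gamma$-invariant and would contain every vertex, which is impossible. So $\zeta$ fixes a vertex. Being central, it fixes all vertices, and hence all edges. Thus $\zeta\in\la S_i,u\ra$ for $i=1,2,3$.

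The center of $L$ is trivial unless $D=1$, so in any case $\zeta=cu^k$ with $c\in P$ and $k\in\Z$. By Lemma \ref{rope}, $c\in K_1\cap K_2\cap K_3$. Then
$$
\zeta=\zeta^{v_3}=c(ut_1)^k=\zeta t_1^k.
$$
The stable letter $t_1$ has infinite order in $H_1\leq P$, so $k=0$.

Finally, consider the image of $c$ in $P/\pi=(H/\pi)^3$. Its second coordinate is trivial because $c\in K_3$. Its second and third coordinates are equal because $c\in K_1$. Its first and third coordinates are equal because $c\in K_2$. Hence $\zeta=c\in\pi$.

A map $G\to G'$ induces a homomorphism $\Gamma_n(G)\to\Gamma_n(G')$ fixing the letters $t_i,u,v_i$. The formula $\bar z\mapsto[z_1,t_1]$ is compatible with it, which proves naturality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spaces}]
Assertion 1) is Theorem \ref{main} for $G=GX$.

For 2), suppose that $G_n$ has $y$ generators and relators of total length $\ell$, and that $G_{n+1}$ has $y'$ generators. Suppose also that faces and degeneracies send generators to generators or to $1$. The group $W$ is built from $n+4$ copies of $G_n$ and four infinite cyclic groups by commutation relations between generators. The relators in \eqref{r2} have length $O(n)$. Therefore $\Gamma_n(G)$ has
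\begin{equation}\label{size}
(n+4)y+7\ \text{ generators and total length }\ O\bigl(n\ell+n^2(y+1)^2+ny'\bigr).
\end{equation}
For the model of Proposition \ref{small}, we have $y,y'=O(N^2n)$ and $\ell=O(N^5n^2)$. This gives the stated bounds.
\end{proof}

\begin{rem}\label{sharp}
Finiteness of the $(n+1)$-skeleton does not suffice. For an infinite set of primes $J=\{p_i\}_{i\in\Z}$, put $M_J=\bigoplus_{i\in\Z}\Z[1/J]$. Let one generator of the free group $F_2$ shift the summands, and let the other multiply the $i$th summand by $p_i$. As in the well-known examples of P.~Hall, $M_J$ is a cyclic $\Z[F_2]$-module. So it is $\pi_{n+1}$ of a complex obtained from $S^1\vee S^1\vee S^{n+1}$ by attaching $(n+2)$-cells. The abelian groups $M_J$ are pairwise non-isomorphic. There are uncountably many of them, and only countably many finitely presented groups.
\end{rem}

\section{Polycyclic Groups}\label{polysection}

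Let $n\geq1$ and $c=2^{n-1}$. Let $G$ be a connected free simplicial group whose bases $Y_m\subset G_m$ are finite for $m\leq n+1$. Define maps of sets $G_{n+1}\to G_{n+1}$ by
$$
\rho_j(e)=e\,(s_{j-1}d_je)^{-1},\qquad \rho=\rho_1\circ\rho_2\circ\dots\circ\rho_{n+1}.
$$
Let $\Lambda$ be the ring of integer polynomials in noncommuting variables $\xi_y$, $y\in Y_{n-1}$, modulo the monomials of degree greater than $c$. The Magnus homomorphism
$$
\mu\colon G_{n-1}\to\Lambda^\times,\qquad \mu(y)=1+\xi_y,
$$
has kernel $\gamma_{c+1}(G_{n-1})$ \cite[Chapter 5]{MKS}.

The generators of $\mathcal P_n(G)$ are the elements $y\in Y_n$, a letter $\epsilon$, and letters $a_i(\xi)$, where $0\leq i\leq n$ and $\xi$ is a monomial of degree between $0$ and $c$. We abbreviate $\prod a_i(\xi)^{k_\xi}$ to $a_i(\sum k_\xi\xi)$. The relations are
\begin{align}
&w=1,\qquad d_0\rho(w')=1,\label{p1}\\
&[a_i(\xi),a_j(\xi')]=1,\qquad a_i(\xi)^y=a_i(\xi\,\mu(d_iy)),\label{p2}\\
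&\epsilon^2=[\epsilon,y]=1,\qquad a_i(\xi)^\epsilon=a_i(\xi)^{-1}.\label{p3}
\end{align}
Here $w$ runs over the left-normed commutators of weight $c+1$ in $Y_n$, and $w'$ over those of weights $1,\dots,c$ in $Y_{n+1}$.

Put $\bar G=G/\gamma_{c+1}G$.

\begin{lem}\label{boundaries}
The group $Q=\bar G_n/\calB_n\bar G$ has generators $Y_n$ and defining relations \eqref{p1}.
\end{lem}

\begin{proof}
The commutators $w$ normally generate $\gamma_{c+1}(G_n)$. So it suffices to show that the elements $\rho(w')$ generate $\calN=\calN_{n+1}\bar G$. We work in $\bar G$.

We have $d_j\rho_j(e)=1$. For $k>j$, the identity $d_ks_{j-1}d_j=s_{j-1}d_jd_k$ shows that $\rho_j$ preserves $\Ker d_k$. Hence $\rho$ takes values in $\calN$, and it is the identity on $\calN$. Furthermore, $\rho$ preserves each $\gamma_k=\gamma_k(\bar G_{n+1})$ and induces an endomorphism of the abelian group $\gamma_k/\gamma_{k+1}$.

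Let $e\in\calN\cap\gamma_k$. Modulo $\gamma_{k+1}$, it is a product of left-normed commutators $w'$ of weight $k$ and their inverses. Then $e=\rho(e)$ is the corresponding product of the elements $\rho(w')^{\pm1}$, modulo $\calN\cap\gamma_{k+1}$. Since $\gamma_{c+1}=1$, descending induction on $k$ finishes the proof.
\end{proof}

The next fact is standard (compare \cite{Wu}); we include a proof.

\begin{lem}\label{trivial}
In a connected simplicial group $V$, we have $[\calZ_n,V_n]\leq\calB_n$ for $n\geq1$.
\end{lem}

\begin{proof}
For $z\in\calZ_n$, the $i$th and $(i+1)$st faces of $s_iz$ equal $z$, and the others are trivial. Suppose that an element of $V_{n+1}$ has $i$th face $z'\in\calZ_n$ and all other faces trivial. Multiplying it successively by $s_{i-1}z'^{-1},s_{i-2}z',\dots$, we find that $z'\in\calB_n$. Apply this to $(s_iz)^e\,s_i(z^{d_{i+1}e})^{-1}$, where $e\in V_{n+1}$. We obtain $z^{d_ie}\equiv z^{d_{i+1}e}$ modulo $\calB_n$. Thus all faces of $e$ act on $\pi_n(V)$ in the same way.

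Taking $e=s_0g$, we see that $g\in V_n$ acts like $s_0d_ng$. By iteration, the action of $g$ depends only on its initial vertex. If $x\in V_1$ and $e=s_1^nx$, the initial vertices of $d_0e$ and $d_1e$ are the two ends of $x$. Since $V$ is connected, every $g$ acts like the identity element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
The loop group $GX$ satisfies the hypotheses of this section, and we prove that $Z(\mathcal P_n(G))\cong\pi_n(G)$ for any such $G$. Since $\lceil\log_2(c+1)\rceil=n$, Theorem \ref{curtis} and the long exact homotopy sequence give $\pi_n(G)\cong\pi_n(\bar G)$. By Lemma \ref{trivial}, $\pi=\pi_n(\bar G)$ is a central subgroup of $Q$.

Let $M$ be the direct sum of copies of $\Lambda$ indexed by $0,\dots,n$. Let $g\in\bar G_n$ act on the $i$th summand by right multiplication by $\mu(d_ig)$. The kernel of this action is $\calZ_n\bar G$. So $Q$ acts on $M$, with kernel exactly $\pi$. By Lemma \ref{boundaries}, relations \eqref{p1}--\eqref{p3} form the standard presentation of the semidirect product
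$$
\mathcal P_n(G)=M\rtimes(Q\times\la\epsilon\mid\epsilon^2\ra),
$$
in which $\epsilon$ acts by $-1$. Clearly $\pi$ is central in this group.

Conversely, suppose that $mq\epsilon^k$ is central, where $m\in M$, $q\in Q$ and $k\in\{0,1\}$. Then $q\epsilon^k$ acts trivially on $M$, so $(-1)^k\mu(d_iq)=1$ for all $i$. Comparing constant terms gives $k=0$, and then $q\in\pi$. Commuting with $\epsilon$ gives $m=-m$. As $M$ is free abelian, $m=0$. Thus the center is $\pi$.

The group $Q$ has class at most $c$. Commutation with $Q$ raises the degree filtration of $M$, so $M\rtimes Q$ has class at most $c+1$. It is finitely generated and has index $2$. Hence $\mathcal P_n(G)$ is polycyclic.
\end{proof}

\section{Homotopy Groups of $S^k$ and $\Sigma K(A,1)$}\label{examples}

For spheres, the model of Proposition \ref{small} can be simplified. Fix $k\geq2$. Consider letters $x_{j,l}$ and $x'_{j,l}$ with $1\leq j\leq k-1$ and $0\leq l\leq m$, and put
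$$
\Omega_1=\{x_{1,0}\},\qquad \Omega_j=\{x_{i,l},\ x_{j,0}^{-1}x_{i,l}x_{j,0}\mid 1\leq i<j,\ 0\leq l\leq m\}\quad(2\leq j\leq k-1).
$$
For a word $\omega$ in the unprimed letters, let $\omega'$ be the same word in the primed letters. Let $G(k)_m$ be the group generated by all these letters, subject to
\begin{align*}
&[x_{j+1,l},\omega]=[x'_{j+1,l},\omega']=1&&(\omega\in\Omega_j,\ 1\leq j\leq k-2),\\
&\omega=\omega'&&(\omega\in\Omega_{k-1}).
\end{align*}
Faces and degeneracies act on the index $l$ by \eqref{E}.

\begin{prop}
For $k\geq2$ and $n\geq1$, the center of $\Gamma_n(G(k))$ is $\pi_{n+1}(S^k)$. This group has $2(k-1)(n+1)(n+4)+7$ generators and relators of total length $O(k^2n^4)$.
\end{prop}

\begin{proof}
Start with $C^1=E$ and $U^1=\la h\ra$, so that $BU^1\simeq S^1$. Define
$$
C^{j+1}=C^j*_{U^j}(U^j\times E),\qquad U^{j+1}=\la C^j,(C^j)^{h}\ra\leq C^{j+1},
$$
where $h$ belongs to the new copy of $E$. By Lemma \ref{cone}, each $C^j$ is contractible and $U^{j+1}\cong C^j*_{U^j}C^j$. By Theorem \ref{wh}, $BU^{j+1}\simeq\Sigma BU^j$. Hence $U^k$ is a model of $S^k$.

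If $x_{j,l}$ denotes the generator $x_l$ of the $j$th copy of $E$, then $\Omega_j$ generates $U^j_m$. The presentation above is therefore that of $C^{k-1}_m*_{U^{k-1}_m}C^{k-1}_m$, and $G(k)\cong U^k$. Now apply Theorem \ref{main} and \eqref{size}, with $y=2(k-1)(n+1)$, $y'=O(kn)$ and $\ell=O(k^2n^2)$.
\end{proof}

In particular, the stable stem $\pi_m^s=\pi_{2m+2}(S^{m+2})$ is the center of a group with an explicit presentation of length $O(m^6)$.

We turn to $\Sigma K(A,1)$. For any group $A$, Carlsson's construction \cite{Carlsson} gives a model of this space whose $m$th component is the free product of $m$ copies of $A$. So Theorem \ref{main} applies to every finitely presented group $A$. If $A$ is finite, Section \ref{polysection} applies to Milnor's construction on the nerve of $A$, and gives a polycyclic group with center $\pi_{n+1}(\Sigma K(A,1))$.

It remains to explain why the groups of \cite{MW2} do not serve this purpose. Let $A$ be finite abelian, and put $T_m=A^m*A^m$ and $F_m=[T_m,T_m]$. Those groups are
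$$
\mathcal J_n(A)=T_n/\gamma_{2^{n+1}}(F_n)\,[R_1,\dots,R_{n+1}]_S,
$$
where the last factor is the symmetric commutator of certain normal subgroups $R_i$. We only use that it is contained in $R_{n+1}$. This is the kernel of the epimorphism $\theta\colon T_n\to T_{n-1}$ which deletes the last coordinate in both free factors.

\begin{prop}\label{counter}
Let $A$ be a finite abelian group and $n\geq2$, with $|A|^{n-1}\geq3$. Then $Z(\mathcal J_n(A))$ contains an element of infinite order. Hence it is not isomorphic to the finite group $\pi_{n+1}(\Sigma K(A,1))$.
\end{prop}

\begin{proof}
The homotopy group is finite by Serre's theorem, since the space is simply connected and has finite reduced homology groups.

Put $r=2^{n+1}-1$, an odd number which is at least $7$. Let $L_m=\gamma_r(F_m)/\gamma_{r+1}(F_m)$. The group $F_m$ is free, so $L_m$ is the component of degree $r$ in the free Lie ring on $H_1(F_m)$. It is a free abelian group, on which $T_m/F_m=A^m\times A^m$ acts.

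The quotient of the Bass--Serre tree of $T_m$ by $F_m$ is the complete bipartite graph on two copies of $A^m$. Hence $H_1(F_m;\C)$ is the tensor product of two reduced regular representations of $A^m$. It has a basis of eigenvectors $x_{\chi,\psi}$, with characters $\chi\otimes\psi$, where $\chi$ and $\psi$ run over the nontrivial characters of $A^m$.

Take $m=n-1$. Since $|A^m|\geq3$, there are nontrivial characters $\chi_1,\chi_2,\chi_3$ with $\chi_1\chi_2\chi_3=1$, and there are nontrivial characters $\chi\neq\psi$. Form a list of $r$ basis elements, consisting of $x_{\chi_i,\chi_i}$ for $i=1,2,3$ and of $(r-3)/2$ copies of the pair $x_{\chi,\psi},\,x_{\chi^{-1},\psi^{-1}}$. Take their left-normed bracket, beginning with the distinct elements $x_{\chi_1,\chi_1}$ and $x_{\chi,\psi}$. It is nonzero, because the centralizer of a free generator in a free Lie algebra is its linear span. It is also invariant. Therefore $L_{n-1}$ contains a nonzero invariant element $\lambda$.

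The map $\theta$ induces an equivariant surjection $L_n\to L_{n-1}$. Lift $\lambda$ to $L_n$, and let $\nu$ be the sum of the translates of the lift by all elements of $A^n\times A^n$. Then $\nu$ is central in $T_n/\gamma_{r+1}(F_n)$, so its image in $\mathcal J_n(A)$ is central. The homomorphism
$$
\mathcal J_n(A)\to T_{n-1}/\gamma_{r+1}(F_{n-1})
$$
induced by $\theta$ sends this image to $|A|^{2n}\lambda$, which has infinite order.
\end{proof}

For nontrivial $A$ and $n\geq2$, the only case not covered by Proposition \ref{counter} is $A=\Z/2$, $n=2$. The gap in \cite{MW2} is in Lemma 3.1, which asserts that $T_m/\gamma_s(F_m)$ has trivial center for all $s\geq2$. The argument there is carried out for $s=2$, and the element $\lambda$ shows that the statement fails for larger $s$ in general.

\end{document}
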